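\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\title{A Sharp Local Linking Theorem under Weak Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

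\begin{abstract}
Garz\'on and L\'opez-Mart\'inez extended the Brezis--Nirenberg local linking theorem to non-smooth functionals whose Palais--Smale sequences converge only in a weak topology. They assume a Hilbert space, a semiconvex functional that is continuous on its domain, and a strict form of the linking condition. We remove the first three assumptions and strengthen the conclusion. We also remove the strictness for functionals with a Kadec--Klee property, a class that contains the relativistic actions. This property is the exact obstruction: for a fixed convex part with bounded domain, the non-strict theorem is true if and only if that part has the Kadec--Klee property at the origin. As an application, we obtain two non-constant periodic solutions of the Lorentz force equation for $\C^1$ potentials, with no smallness condition when the equilibrium is nondegenerate.
\end{abstract}

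\section{Introduction}

Let $X=X_1\oplus X_2$ be a Banach space, split into closed subspaces. A functional $\I$ has a \emph{local linking} at the origin if, for some $r>0$,
\begin{equation}\label{LL}
\left\{\begin{array}{ll}
\I(q)\le 0,&\text{for } q\in X_1,\ \|q\|\le r,\\
\I(q)\ge 0,&\text{for } q\in X_2,\ \|q\|\le r.
\end{array}\right.
\end{equation}
The notion goes back to Li and Liu \cite{LL}. Brezis and Nirenberg \cite[Theorem 4]{BN} proved that \eqref{LL} forces two nonzero critical points when $\dim X_1<\infty$ and $\I$ is a $\C^1$ functional with $-\infty<\inf\I<0$ that satisfies the Palais--Smale condition.

This paper determines how much of that theorem survives for functionals such as the relativistic action
\begin{equation}\label{rel}
\I(q)=\int_\Omega\Big(1-\sqrt{1-|\nabla q|^2}\Big)dx+\F(q),\qquad \|\nabla q\|_\infty\le1 .
\end{equation}
These have the form $\I=\Psi+\F$ studied by Szulkin \cite{Sz}, with $\Psi$ convex and lower semicontinuous. The compactness available for them is convergence of Palais--Smale sequences in a topology weaker than that of $X$ \cite{ABT}, and it may fail altogether at level zero.

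With compactness in the norm topology, several non-smooth versions are known: see \cite{KKP,Wu} for locally Lipschitz functionals, \cite{Co,Fr} for Morse theory and linking for continuous functionals, and \cite{LMM} for functionals with a convex part, under a sign condition near the boundary of the domain. The only version under weak compactness that we know of is due to Garz\'on and L\'opez-Mart\'inez \cite[Theorem 2.1]{GL}. Besides $\dim X_1<\infty$ and weak compactness at nonzero levels, it requires that:
\begin{enumerate}[label=(\alph*),nosep]
\item $X$ is a Hilbert space;
\item $\I+\mu\|\cdot\|^2$ is convex for some $\mu\ge0$;
\item $\Psi$ is continuous on its closed domain, and $\F$ is of class $\C^1$;
\item $\I$ has a positive infimum on every small sphere of $X_2$.
\end{enumerate}
Conditions (a) and (b) are needed there to apply the Ekeland--Lasry regularization. Conditions (a) and (c) exclude the spaces $W^{1,\infty}$ and $\C(\overline\Omega)$, in which \eqref{rel} is often studied \cite{ABT,BJM,BZ}.

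Our main result is Theorem~\ref{main}. It removes (a), (b) and (c), and needs (d) on one sphere only. If $X$ is reflexive and $\I$ has a Kadec--Klee property, as \eqref{rel} does on $H^1$, then (d) is removed as well, and $\dim X_1<\infty$ becomes a consequence of the other hypotheses. Thus relativistic actions obey the Brezis--Nirenberg theorem under the original condition \eqref{LL}, with no compactness assumed at level zero. The conclusion is also stronger. If the origin is not a limit of nonzero critical points, then either there are two different nonzero critical \emph{values}, or the minimizers form a set of dimension at least $\dim X_1-1$ with more than one point.

It is natural to ask whether (d) can always be dropped. Theorem~\ref{sharp} shows that it cannot. Among normalized convex parts $\Psi$ with bounded domain, it can be dropped exactly for those with the Kadec--Klee property at the origin. Example~\ref{infdim} shows that, in general, $\dim X_1<\infty$ cannot be dropped either.

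We apply the abstract result to the Lorentz force equation without scalar potential. Theorem~\ref{lorentz} improves \cite[Theorem 3.1]{GL}: it needs no second derivatives of the vector potential, it relaxes the smallness condition at an isolated equilibrium, and it dispenses with that condition at a nondegenerate one.

Section~\ref{S2} contains Theorem~\ref{main} and its proof. Section~\ref{S3} deals with optimality, and Section~\ref{S4} with the Lorentz force equation.

\section{The local linking theorem in Banach spaces}\label{S2}

Let $X=X_1\oplus X_2$ be a real Banach space, with $X_1,X_2$ closed. We write $B^i_\rho$ and $S^i_\rho$ for the closed ball and the sphere of radius $\rho$ about $0$ in $X_i$. Fix a second norm on $X$ with $\|\cdot\|_\E\le c_0\|\cdot\|$; the choice $\|\cdot\|_\E=\|\cdot\|$ is allowed. Throughout this section $\I=\Psi+\F$ satisfies:
\begin{enumerate}[label=(H\arabic*)]
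\item $\Psi:X\to(-\infty,\infty]$ is proper, convex and lower semicontinuous, with domain $\K=\{\Psi<\infty\}$.
\item $\F:X\to\R$ is locally Lipschitz, and $\F|_\K$ is continuous for $\|\cdot\|_\E$.
\item $-\infty<m:=\inf_X\I<0$.
\end{enumerate}
Let $\F^\circ(q;p)$ be Clarke's directional derivative \cite{Cl}. It is upper semicontinuous in $(q,p)$, sublinear in $p$, and equal to $\F'(q)[p]$ if $\F\in\C^1$. The following notions are those of \cite{Sz,MP}.

\begin{definition}
For $q\in\K$, the \emph{slope} $\sigma(q)\in[0,\infty]$ is the infimum of the numbers $\eps\ge0$ such that
\begin{equation}\label{slope}
\Psi(p)-\Psi(q)+\F^\circ(q;p-q)\ge-\eps\|p-q\|,\quad\text{for all }p\in\K .
\end{equation}
The point $q$ is \emph{critical} if $\sigma(q)=0$. A sequence in $\K$ with $\I(q_n)\to c\in\R$ is a \emph{Palais--Smale sequence} at level $c$ if $\sigma(q_n)\to0$, and a \emph{Cerami sequence} if $(1+\|q_n\|)\sigma(q_n)\to0$.
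\end{definition}

Our compactness assumptions are the following.
\begin{enumerate}[label=(C\arabic*)]
\item If $c\in(m,\infty)\setminus\{0\}$ is the level of a Cerami sequence, then $c$ is a critical value.
\item Every minimizing sequence has a subsequence converging in $\|\cdot\|_\E$ to a global minimizer.
\end{enumerate}
We give the set $\M$ of global minimizers the metric of $\|\cdot\|_\E$. Under (C2) it is nonempty and compact, and $\dim\M$ denotes its covering dimension.

\begin{definition}
$\I$ has the \emph{Kadec--Klee property} if $q_n\to q$ in $X$ whenever $q_n\rightharpoonup q$ and $\I(q_n)$ converges to a finite limit not larger than $\I(q)$.
\end{definition}

\begin{theorem}\label{main}
Let $\I$ satisfy {\rm(H1)--(H3)}, {\rm(C1)}, {\rm(C2)} and \eqref{LL}. Assume one of the following:
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $\dim X_1<\infty$, and $\inf_{S^2_\rho}\I>0$ for some $\rho\in(0,r]$;
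\item $\dim X_1<\infty$, and every bounded Palais--Smale sequence at level $0$ has a subsequence converging in $X$;
\item $X$ is reflexive and $\I$ has the Kadec--Klee property.
\end{enumerate}
Then $\I$ has at least two nonzero critical points. More precisely, $k:=\dim X_1$ is finite and at least one of these alternatives holds:
\begin{enumerate}[label=\rm(A\arabic*),nosep]
\item $\I$ has a critical value different from $m$ and from $0$;
\item $k=1$ and $\M$ is disconnected, or $k\ge2$ and $\dim\M\ge k-1$;
\item for some $i\in\{1,2\}$, every sphere $S^i_\rho$ with $0<\rho<r$ contains a critical point at level $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The functionals of \cite[Theorem 2.1]{GL} satisfy (H1)--(H3), and \eqref{LL} with the normalization $\I(0)=0$ used there. The condition $(\mathrm{PS})^*_\tau$ of that paper implies that every Palais--Smale sequence at a nonzero level has a subsequence converging in $\|\cdot\|_\E$ to a critical point at the same level. By Lemma~\ref{compact} below, case (i) therefore contains \cite[Theorem 2.1]{GL}. Case (ii) contains \cite[Theorem 4]{BN} and needs no sign condition near $\partial\K$; it is the case closest to \cite{Fr,KKP,LMM,Wu}. The bound in (A2) is attained by $\I(q)=(|q|^2-1)^2-1$ on $X=X_1=\R^k$.
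\end{remark}

\begin{remark}\label{relKK}
Case (iii) covers the actions \eqref{rel}. Let $\Omega$ be a bounded Lipschitz domain and $X$ a closed subspace of $H^1(\Omega;\R^d)$. Let $\Psi$ be the integral in \eqref{rel} on $\K=\{q\in X:\|\nabla q\|_\infty\le1\}$, and let $\F|_\K$ be continuous in some $L^p$ norm, $1\le p\le\infty$. Suppose that $q_n\in\K$, $q_n\rightharpoonup q$ and $\lim\I(q_n)\le\I(q)$. Then $q\in\K$ and $q_n\to q$ uniformly, so $\lim\Psi(q_n)\le\Psi(q)$. The function $1-\sqrt{1-|v|^2}-|v|^2/2$ is convex on the unit ball, being a power series in $|v|^2$ with nonnegative coefficients. Hence $\Psi-\frac12\|\nabla\cdot\|_2^2$ is weakly lower semicontinuous. It follows that $\limsup\|\nabla q_n\|_2\le\|\nabla q\|_2$, and so $q_n\to q$ in $H^1$.
\end{remark}

\subsection{Outline of the proof}

Instead of regularizing $\I$, we pass to the epigraph, a device familiar from the theory of the weak slope \cite{DM}. Put
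\[
\W=\{(q,\xi)\in X\times\R:\Psi(q)\le\xi\},\qquad \G(q,\xi)=\xi+\F(q),\qquad \pi(q,\xi)=q,\qquad j(q)=(q,\Psi(q)).
\]
The set $\W$ is closed and convex, $\G$ is locally Lipschitz, and
\[
\G\circ j=\I\ \text{ on }\K,\qquad \G\ge\I\circ\pi\ge m\ \text{ on }\W.
\]
Sublevel sets of $\G$ are always taken in $\W$. A descending flow on $\W$ can be built as in critical point theory on convex sets \cite{Ch}, and the boundary of $\K$ plays no special role.

If (A1) and (A2) fail, this flow shows that a sphere of $X_1$ free of critical points is a boundary below level zero. We can then close up a ball of $X_1$ to a cycle in $\{\G\le0\}$ that links every small sphere of $X_2$. The homological reading of \eqref{LL} is due to Liu \cite{Liu}; see also \cite{Pe}. The resulting min-max level must be zero, and an argument in the spirit of Ghoussoub and Preiss \cite{GP} places a Palais--Smale sequence near each of these spheres. Such sequences are bounded, so a loss of compactness at infinity does no harm.

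We use singular homology with integer coefficients. The support of a chain $\beta$, a compact set, is denoted by $|\beta|$.

\subsection{The compactness conditions}

\begin{lemma}\label{closed}
Let $\{q_n\}$ be a Palais--Smale sequence at level $c$. If $q_n\to q$, then $q$ is critical and $\I(q)=c$. The same is true if $\F\in\C^1$, $q_n\rightharpoonup q$, $\F(q_n)\to\F(q)$ and $\F'(q_n)\to\F'(q)$ in $X^*$.
\end{lemma}

\begin{proof}
In both cases $\Psi(q_n)\to c-\F(q)$. Since $\Psi$ is weakly lower semicontinuous, $q\in\K$ and $\I(q)\le c$. Passing to the limit in \eqref{slope} gives $\Psi(p)-c+\F(q)+\F^\circ(q;p-q)\ge0$ for all $p\in\K$. The choice $p=q$ yields $\I(q)=c$, and then the inequality says that $q$ is critical.
\end{proof}

\begin{lemma}\label{compact}
Global minimizers are critical points. Moreover, each of the following implies {\rm(C1)} and {\rm(C2)}:
\begin{enumerate}[label=\rm(\alph*),nosep]
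\item every Palais--Smale sequence at a nonzero level has a subsequence converging in $\|\cdot\|_\E$ to a critical point at that level;
\item every Cerami sequence at a nonzero level has a subsequence converging in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ minimizes $\I+\eps\|\cdot-q\|$, then $\sigma(q)\le\eps$: compare $q$ with $q+t(p-q)$, use the convexity of $\Psi$, and let $t\to0^+$. Taking $\eps=0$ proves the first claim.

Condition (C1) is immediate from (a), and follows from (b) by Lemma~\ref{closed}. To prove (C2), let $\I(u_n)\le m+\delta_n^2$ with $\delta_n\to0^+$, and let $\lambda_n>0$. Ekeland's principle gives points $q_n$ with
\[
\I(q_n)\le\I(u_n),\qquad \|q_n-u_n\|\le\lambda_n\delta_n,\qquad \sigma(q_n)\le\delta_n/\lambda_n .
\]
Under (a), take $\lambda_n=1$. Then $\{q_n\}$ is a Palais--Smale sequence at level $m$ and $\|q_n-u_n\|_\E\to0$, which gives (C2). Under (b), take $\lambda_n=1+\|u_n\|$. Then
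\[
(1-\delta_n)\lambda_n\le1+\|q_n\|\le(1+\delta_n)\lambda_n ,
\]
so $\{q_n\}$ is a Cerami sequence at level $m$. Along a subsequence it converges to a minimizer. Along that subsequence $\lambda_n$ is bounded, so $u_n$ has the same limit.
\end{proof}

The next lemma extends the estimate on segments in \cite[Lemmas 2.1 and 2.3]{GL} from a single minimizer to the whole set $\M$.

\begin{lemma}\label{nerve}
Assume {\rm(C2)}, let $1\le k<\infty$, and suppose that {\rm(A2)} fails. Then there is $\delta\in(0,|m|)$ such that the inclusion $\{\G\le m+\delta\}\subset\{\G<0\}$ induces the zero map in reduced homology $\widetilde H_{k-1}$.
\end{lemma}

\begin{proof}
In this proof all distances $d$ refer to $\|\cdot\|_\E$. Let $\alpha=|m|/4$. By (H2) and the compactness of $\M$, there is $\nu>0$ such that $|\F(p)-\F(q^*)|<\alpha$ whenever $q^*\in\M$, $p\in\K$ and $d(p,q^*)<\nu$. This has the following consequence.
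\begin{itemize}
\item[$(*)$] If finitely many points of $\{\G\le m+\alpha\}$ have projections at distance less than $\nu$ from one point $q^*\in\M$, then their convex hull lies in $\{\G<0\}$.
\end{itemize}
Indeed, each of these points $(p,\xi)\in\W$ satisfies $d(p,q^*)<\nu$ and $\xi<m+2\alpha-\F(q^*)$. Both inequalities pass to convex combinations, and together they give $\G<m+3\alpha<0$.

Cover $\M$ by finitely many nonempty relatively open sets $\M_i$ of diameter less than $\nu$, and let $\mathcal N$ be the nerve of the cover. If $k=1$, then $\M$ is connected, and so is $\mathcal N$. If $k\ge2$, then $\dim\M\le k-2$, and we choose the cover so that $\dim\mathcal N\le k-2$. In both cases $\widetilde H_{k-1}(\mathcal N)=0$. Pick $q_i\in\M_i$, and let $\gamma:\mathcal N\to\W$ be affine on each simplex and send the $i$th vertex to $j(q_i)$. By $(*)$, $\gamma$ takes values in $\{\G<0\}$.

With the convention $d(q,\emptyset)=\infty$, define the continuous functions
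\[
f_i(q)=\big(\min\{\nu,d(q,\M\setminus\M_i)\}-d(q,\M)\big)^+,\qquad q\in X.
\]
The set $\{\sum_if_i>0\}$ is open for $\|\cdot\|_\E$ and contains $\M$. By (C2), it contains $\{\I\le m+\delta\}$ for some $\delta\in(0,\alpha]$. Let $w=(q,\xi)$ satisfy $\G(w)\le m+\delta$, and let $q^*$ be a point of $\M$ nearest to $q$. Then $d(q,q^*)<\nu$, and $q^*\in\M_i$ whenever $f_i(q)>0$. So the numbers $f_i(q)/\sum_lf_l(q)$ are the barycentric coordinates of a point $\kappa(w)\in\mathcal N$, which depends continuously on $w$. By $(*)$, the segment from $w$ to $\gamma(\kappa(w))$ lies in $\{\G<0\}$. Thus the inclusion is homotopic to $\gamma\circ\kappa$, which factors through $\mathcal N$.
\end{proof}

\subsection{A descending flow on the epigraph}

\begin{lemma}\label{flow}
Let $D,Z\subset\W$ be disjoint closed sets, and let $\eps>0$. Assume that $(1+\|q\|)\sigma(q)>\eps$ whenever $j(q)\in D$. Then there is a continuous map $(t,w)\mapsto\eta_t(w)$ from $[0,\infty)\times\W$ to $\W$, with $\eta_0=\mathrm{Id}$, such that:
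\begin{enumerate}[label=\rm(\roman*)]
\item $\eta_t(w)=w$ for $w\in Z$ and $t\ge0$;
\item for each $w$, the curve $q(t)=\pi(\eta_t(w))$ is of class $\C^1$, and
\[
\G(\eta_t(w))+\eps\int_s^t\frac{\|\dot q\|}{1+\|q\|}\le\G(\eta_s(w)),\quad\text{for }0\le s\le t;
\]
\item $\G(\eta_t(w))<\G(w)$ for $w\in D$ and $t>0$;
\item for every compact $Q\subset\W$ there is $T>0$ such that no trajectory starting in $Q$ stays in $D$ during all of $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=(q,\xi)\in\W$ and $v=(p,a)\in X\times\R$, set
\[
\Lambda(w;v)=a+\F^\circ(q;p)+\frac{\eps\|p\|}{1+\|q\|}.
\]
This function is upper semicontinuous, and sublinear in $v$. For each $w=(q,\xi)\in D$ there is $z_w\in\W$ with $\Lambda(w;z_w-w)<0$. Indeed, if $\xi>\Psi(q)$ we take $z_w=j(q)$. If $\xi=\Psi(q)$, the assumption on $\sigma(q)$ provides $p\in\K$ such that $z_w=j(p)$ works. Hence there are $\theta_w>0$ and a relatively open neighborhood $O_w\subset\W\setminus Z$ of $w$ such that $\Lambda(w';z_w-w')\le-\theta_w$ for all $w'\in O_w$.

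Take a locally finite, locally Lipschitz partition of unity on $\W$ subordinate to the cover formed by $\W\setminus D$ and the sets $O_w$. Discard the functions supported in $\W\setminus D$. Each remaining function $\phi_i$ is supported in some $O_{w_i}$. Define
\[
V(w)=\sum_i\phi_i(w)(z_{w_i}-w),\qquad \theta(w)=\sum_i\phi_i(w)\theta_{w_i}.
\]
Then $V$ is locally Lipschitz, $V=0$ on $Z$, and $w+V(w)\in\W$ by convexity. The function $\theta\ge0$ is continuous and positive on $D$. By sublinearity, $\Lambda(w;V(w))\le-\theta(w)$ on $\W$.

The problem $\dot w=V(w)$, $w(0)=w_0\in\W$, is equivalent to
\[
w(t)=e^{-t}w_0+\int_0^te^{s-t}\big(w(s)+V(w(s))\big)\,ds .
\]
For a continuous curve in $\W$, the right-hand side is an average of points of $\W$, so it lies in $\W$. The contraction principle therefore gives a unique maximal solution $w=(q,\xi):[0,t^*)\to\W$. Since $\frac{d}{dt}\F(q)\le\F^\circ(q;\dot q)$ almost everywhere,
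\begin{equation}\label{descent}
\frac{d}{dt}\G(w)+\frac{\eps\|\dot q\|}{1+\|q\|}\le-\theta(w)\quad\text{a.e. in }[0,t^*).
\end{equation}
As $\G\ge m$, both $\|\dot q\|/(1+\|q\|)$ and $\theta(w)$ are integrable on $[0,t^*)$. Hence $\log(1+\|q\|)$ is bounded, $\|\dot q\|$ is integrable, and $q(t)$ converges as $t\to t^*$. The monotone function $\G(w(t))$ converges too, and so does $\xi=\G(w)-\F(q)$. Thus $w(t)\to w^*\in\W$. Maximality forces $t^*=\infty$, and the integrability of $\theta(w)$ forces $\theta(w^*)=0$. So $w(t)\notin D$ for large $t$.

Set $\eta_t(w_0)=w(t)$. This map is continuous by Gronwall's lemma. Property (i) is clear, and (ii), (iii) follow from \eqref{descent}. The open sets $\{w:\eta_t(w)\notin D\}$, $t\ge0$, cover $\W$. Finitely many of them cover $Q$, which gives (iv).
\end{proof}

\begin{corollary}\label{strip}
Assume {\rm(C1)}. Let $m<a<b$, and suppose that $[a,b]$ contains neither $0$ nor a critical value. Let $Q\subset\{\G\le b\}$ be compact and $Z\subset\{\G<a\}$ closed in $\W$. Then there is a deformation $\eta_t$ of $\W$, $0\le t\le T$, which fixes $Z$, does not increase $\G$, and satisfies $\eta_T(Q)\subset\{\G<a\}$.
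\end{corollary}

\begin{proof}
By (C1), $(1+\|q\|)\sigma(q)$ is bounded away from zero on $\{a\le\I\le b\}$. Apply Lemma~\ref{flow} with $D=\{a\le\G\le b\}$.
\end{proof}

\subsection{Min-max over chains}

\begin{proposition}\label{key}
Assume {\rm(C1)}, {\rm(C2)}, \eqref{LL} and $k=\dim X_1<\infty$. Suppose that {\rm(A1)} and {\rm(A2)} fail, and that for some $R\in(0,r)$ the sphere $S^1_R$ contains no critical point at level $0$. Then, for every $\rho\in(0,r]$, we have $\inf_{S^2_\rho}\I=0$, and there is a Palais--Smale sequence $\{q_n\}$ at level $0$ with $\dist(q_n,S^2_\rho)\to0$ in $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: a cycle in $\{\G\le0\}$.} The convex function $\Psi$ is finite on the finite-dimensional ball $B^1_r$, hence continuous on $B^1_R$. So $j:B^1_R\to\{\G\le0\}$ is continuous. Let $z$ be a $k$-chain in $B^1_R$, with boundary in $S^1_R$, that generates $H_k(X_1,X_1\setminus\{0\})\cong\mathbb Z$. Put
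\[
Y=j(S^1_R)\cup\{\G<0\}.
\]
By \eqref{LL} and $\G\ge\I\circ\pi$, the set $\pi(Y)$ does not meet $B^2_r$. We claim that there is a $k$-chain $z'$ in $Y$ such that $\zeta:=j_\#z+z'$ is a reduced cycle.

If $k=0$, we take for $z$ the point $0$, and $z'=-j_\#\mathbf q$ for a point $\mathbf q\in\M$. Let $k\ge1$. By Lemma~\ref{closed}, $\sigma$ is bounded away from zero on the compact set $S^1_R\cap\{\I=0\}$. Apply Lemma~\ref{flow} with $D=j(S^1_R)\cap\{\G=0\}$. It deforms $j(S^1_R)$, inside $Y$, into a compact subset of $\{\G<0\}$. This subset lies in $\{\G\le b\}$ for some $b\in(m+\delta,0)$, where $\delta$ is given by Lemma~\ref{nerve}. Since (A1) fails, Corollary~\ref{strip} deforms it further, inside $\{\G<0\}$, into $\{\G\le m+\delta\}$. By Lemma~\ref{nerve}, the reduced cycle $j_\#\partial z$ is therefore a boundary in $Y$. This proves the claim.

\smallskip
\emph{Step 2: linking.} Let $\Gamma$ be the set of $(k+1)$-chains $\beta$ in $\W$ with $\partial\beta=\zeta$. It is nonempty because $\W$ is convex. Fix $\rho\in(0,r]$, and note that $\pi(|\zeta|)$ does not meet $S^2_\rho$. We claim that
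\begin{equation}\label{link}
\pi(|\beta|)\cap S^2_\rho\ne\emptyset,\quad\text{for all }\beta\in\Gamma .
\end{equation}
Otherwise, the identity $\partial\pi_\#\beta=z+\pi_\#z'$ shows that $z$ is trivial in $H_k(X\setminus S^2_\rho,X\setminus B^2_\rho)$. Let $O=B^2_\rho\setminus S^2_\rho$. The set $X\setminus S^2_\rho$ is the union of the open sets $X_1+O$ and $X\setminus B^2_\rho$, whose intersection is $(X_1\setminus\{0\})+O$. By the convexity of $O$ and excision, the inclusions induce isomorphisms
\[
H_k(X_1,X_1\setminus\{0\})\cong H_k\big(X_1+O,(X_1\setminus\{0\})+O\big)\cong H_k(X\setminus S^2_\rho,X\setminus B^2_\rho).
\]
This contradicts the choice of $z$.

\smallskip
\emph{Step 3: the min-max level is zero.} By \eqref{LL} and \eqref{link},
\[
0\le\inf_{S^2_\rho}\I\le c:=\inf_{\beta\in\Gamma}\max_{|\beta|}\G<\infty .
\]
Suppose that $c>0$, and take $\beta\in\Gamma$ with $\max_{|\beta|}\G\le2c$. Since (A1) fails, Corollary~\ref{strip} applies with $[a,b]=[c/2,2c]$, $Q=|\beta|$ and $Z=|\zeta|$. It yields a chain $(\eta_T)_\#\beta\in\Gamma$ supported in $\{\G<c/2\}$, which is impossible. Hence $c=\inf_{S^2_\rho}\I=0$.

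\smallskip
\emph{Step 4: localization.} Suppose that the required Palais--Smale sequence does not exist. For small $\eps>0$, the closed set
\[
D=\{w\in\W:\ |\G(w)|\le\eps,\ \dist(\pi(w),S^2_\rho)\le\eps\}
\]
is then disjoint from $Z=|\zeta|$, and $\sigma(q)>\eps$ whenever $j(q)\in D$. Let $\eta$ be given by Lemma~\ref{flow}. Choose $\mu\in(0,\eps)$ with $(1+\rho)(e^{\mu/\eps}-1)\le\eps$, then $\beta\in\Gamma$ with $\max_{|\beta|}\G<\mu$, and then $T$ as in Lemma~\ref{flow}(iv) for $Q=|\beta|$.

Since $(\eta_T)_\#\beta\in\Gamma$, \eqref{link} gives $w\in|\beta|$ such that the curve $q(t)=\pi(\eta_t(w))$ satisfies $q(T)\in S^2_\rho$. Then $\G(\eta_T(w))\ge\I(q(T))\ge0$, so $0\le\G(\eta_t(w))<\mu$ on $[0,T]$. Let $l(t)=\int_t^T\|\dot q\|$. As $\|q(t)\|\le\rho+l(t)$, Lemma~\ref{flow}(ii) gives
\[
\log\frac{1+\rho+l(0)}{1+\rho}=\int_0^T\frac{\|\dot q\|}{1+\rho+l}\le\int_0^T\frac{\|\dot q\|}{1+\|q\|}\le\frac\mu\eps .
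\]
Hence $l(0)\le\eps$, and $\eta_t(w)\in D$ for all $t\in[0,T]$. This contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $k<\infty$ in case (iii). Otherwise $X_1$ is an infinite-dimensional reflexive space, so $S^1_r$ contains a weakly null sequence $\{y_n\}$. Since $m\le\I(y_n)\le0=\I(0)$, the Kadec--Klee property makes a subsequence converge to $0$ in norm, which is absurd.

Suppose that (A1) and (A2) fail, and that (A3) fails for $i=1$. Then Proposition~\ref{key} applies. In case (i) this is a contradiction. In the other cases, fix $\rho\in(0,r)$ and let $\{q_n\}$ be the bounded Palais--Smale sequence that it provides. In case (ii), a subsequence converges in $X$. In case (iii), a subsequence converges weakly to some $q\in B^2_\rho$. As $\I(q)\ge0=\lim\I(q_n)$, the convergence is again strong. In both cases the limit lies in $S^2_\rho$, and it is a critical point at level $0$ by Lemma~\ref{closed}. So (A3) holds with $i=2$.

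Finally, $\M$ is nonempty and consists of nonzero critical points, because $m<0=\I(0)$. Each of (A1)--(A3) supplies a second nonzero critical point.
\end{proof}

\section{Optimality of the hypotheses}\label{S3}

We now fix the convex part $\Psi$ and ask whether \eqref{LL} alone gives two nonzero critical points. Let $X=X_1\oplus X_2$ be separable and reflexive, with $\dim X_1<\infty$. Let $\Psi$ satisfy (H1), together with
\begin{equation}\label{norm}
\K\text{ is bounded},\qquad \Psi\ge\Psi(0)=0,\qquad \Psi(q)=O(\|q\|^2)\ \text{ as }q\to0\text{ in }X_1 .
\end{equation}

\begin{definition}
A sequentially weakly continuous $\F\in\C^1(X;\R)$ is \emph{admissible} if $\I=\Psi+\F$ satisfies \eqref{LL} for some $r>0$, $\inf\I<0$, and every Palais--Smale sequence, at any level, has a subsequence converging weakly to a critical point at that level.
\end{definition}

\begin{theorem}\label{sharp}
Under \eqref{norm}, the following are equivalent:
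\begin{enumerate}[label=\rm(\alph*),nosep]
\item if $q_n\rightharpoonup0$ and $\Psi(q_n)\to0$, then $\|q_n\|\to0$;
\item $\Psi+\F$ has at least two nonzero critical points for every admissible $\F$.
\end{enumerate}
If {\rm(a)} fails, there is an admissible $\F$ with $\F'$ globally Lipschitz such that $\I<0$ on $B^1_r\setminus\{0\}$, $\I>0$ on $B^2_r\setminus\{0\}$, and $\I$ has exactly one nonzero critical point.
\end{theorem}

Choose a sequence $\{f_n\}$ in the unit ball of $X^*$ that separates points, and set $\|q\|_\E^2=\sum_{n\ge1}2^{-n}f_n(q)^2$. On bounded sets this norm induces the weak topology.

\begin{remark}
Condition (a) fails when $\Psi$ is the indicator function of the unit ball of $\ell^2$. Take for $\E$ the completion of $\ell^2$ under $\|\cdot\|_\E$, and for $\tau$ the weak topology. The functional of Theorem~\ref{sharp} then belongs to the class considered in \cite{GL}, is semiconvex, and satisfies $(\mathrm{PS})^*_\tau$, even at level zero. So, whatever the finite value of $\dim X_1$, the positive lower bound on spheres in \cite[Theorem 2.1]{GL} and in Theorem~\ref{main}(i) cannot be weakened to pointwise positivity.
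\end{remark}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Assume (a), and let $\F$ be admissible. Then (H2) and (H3) hold, and so do (C1) and (C2) by Lemma~\ref{compact}. Suppose that the only nonzero critical point is a global minimizer. Proposition~\ref{key} gives a Palais--Smale sequence at level $0$ with $\|q_n\|\to r$. A subsequence converges weakly to a critical point at level $0$, which must be the origin. Then $\Psi(q_n)=\I(q_n)-\F(q_n)\to-\F(0)=0$, contradicting (a). This proves (b).

Now assume that (a) fails. We construct $\F$ in three steps.

\smallskip
\emph{Step 1: a linear form and a quadratic form.} There is a sequence $x_n\rightharpoonup0$ with $\inf\|x_n\|>0$ and $\Psi(x_n)\to0$. Let $P$ be the projection onto $X_1$ along $X_2$; then $Px_n\to0$. By convexity and \eqref{norm}, a tail of the sequence $\frac12(x_n-Px_n)$ has the same three properties. So we may assume that $x_n\in X_2$.

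A weakly null sequence bounded away from zero has a basic subsequence \cite{BP}. Passing to a subsequence and extending the coordinate functionals by the Hahn--Banach theorem, we obtain $b>0$ and $x_n^*\in X^*$ such that
\[
x_n^*(x_l)=\delta_{nl},\qquad \|x_n^*\|\le b,\qquad \Psi(x_n)+\|x_n\|_\E^2\le16^{-n},\qquad\text{for all }n,l\ge1 .
\]
Define
\[
\ell(q)=\sum_{n\ge1}2^{-n}x_n^*(q),\qquad N(q)=\|q\|_\E^2+\sum_{n\ge1}16^{-n}x_n^*(q)^2,\qquad J=\Psi+N .
\]
The quadratic form $N$ is sequentially weakly continuous, and $N'$ is a compact linear operator. The functional $J\ge0$ is strictly convex on $\K$ and vanishes only at $0$. Moreover,
\begin{equation}\label{xn}
\ell(x_n)=2^{-n},\qquad J(x_n)\le2\,\ell(x_n)^4 .
\end{equation}
Summing two geometric series, we get
\[
|\ell(q)|\le\sum_{n\ge1}\min\big\{2^{-n}b\|q\|,\,2^nN(q)^{1/2}\big\}\le4\,(b\|q\|)^{1/2}N(q)^{1/4},
\]
that is,
\begin{equation}\label{interp}
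\ell(q)^4\le256\,b^2\|q\|^2N(q).
\end{equation}
So $\ell^4$ is negligible compared with $J$ near the origin, but not along $\{x_n\}$.

\smallskip
\emph{Step 2: the functional.} Fix a Euclidean norm $|\cdot|$ on $X_1$. For $(s,y)\in\R\times X_1$ put $R=(s^4+|y|^2)^{1/4}$, and let $R_0=1/192$. Choose a smooth function $\vartheta$ on $[0,\infty)$ with $0\le\vartheta'\le1$, equal to the identity on $[0,R_0/2]$ and constant on $[R_0,\infty)$. Set
\[
h(s,y)=s\,\vartheta(R)^3+\tfrac18\vartheta(R)^4 .
\]
This function is smooth away from the origin, and $\nabla h=(\vartheta(R_0)^3,0)$ for $R\ge R_0$. Near the origin it equals $sR^3+R^4/8$, which is homogeneous of degree $4$ under $(s,y)\mapsto(ts,t^2y)$. So its first derivatives tend to zero at the origin and its second derivatives stay bounded. Hence $\nabla h(0)=0$ and $\nabla h$ is globally Lipschitz.

For $R>0$ we have $\partial_sR=s^3/R^3\in[-1,1]$, $0\le\nabla R\cdot(s,y)\le R$, and
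\[
\nabla h=(\vartheta^3,0)+\big(3s\vartheta^2+\tfrac12\vartheta^3\big)\vartheta'\,\nabla R .
\]
Since $s\,\partial_sR\ge0$, this gives $\partial_sh\ge\vartheta^3/2$. Using $R/2\le\vartheta(R)\le R$ on $[0,R_0]$ and $|s|\le R$, we obtain
\begin{equation}\label{h}
\partial_sh\ge\frac{R^3}{16},\qquad \nabla h\cdot(s,y)\le5R^4,\qquad\text{for }0<R\le R_0 .
\end{equation}

Let $C_1$ be such that $J(y)\le C_1|y|^2$ for small $y\in X_1$. Fix $\lambda>\max\{16C_1,\,2\cdot192^4\}$ and define
\[
\F(q)=N(q)-\lambda h(\ell(q),Pq),\qquad\text{so that}\qquad \I(q)=J(q)-\lambda h(\ell(q),Pq).
\]
Then $\F'$ is globally Lipschitz, and both $\F$ and $\F'$ map weakly convergent sequences to convergent ones. Since $\K$ is bounded, Lemma~\ref{closed} gives the required compactness at every level.

For small $y\in X_1\setminus\{0\}$ and $s=\ell(y)$, we have $|s|=O(|y|)=O(R^2)$. Hence $h(s,y)\ge R^4/16\ge|y|^2/16$, and $\I(y)<0$. For small $q\in X_2\setminus\{0\}$ we have $h(\ell(q),0)\le2\ell(q)^4$, so \eqref{interp} gives
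\[
\I(q)\ge\big(1-512\lambda b^2\|q\|^2\big)N(q)>0 .
\]
Finally, \eqref{xn} gives $\I(x_n)\le(2-\lambda)16^{-n}<0$ for large $n$. Thus $\F$ is admissible, and $\I$ has a nonzero global minimizer.

\smallskip
\emph{Step 3: the critical points.} Let $q$ be critical, and put $(s,y)=(\ell(q),Pq)$. By the convexity of $N$,
\begin{equation}\label{crit}
J(p)-J(q)\ge\lambda\nabla h(s,y)\cdot\big(\ell(p)-s,\,Pp-y\big),\quad\text{for all }p\in\K .
\end{equation}
If $R=0$, then $q$ minimizes $J$, so $q=0$. If $0<R\le R_0$, choose $n\ge1$ with $96R\le2^{-n}\le192R$ and take $p=x_n$ in \eqref{crit}. By \eqref{xn} and \eqref{h},
\[
2(192R)^4\ge J(x_n)-J(q)\ge\lambda\Big(\frac{R^3}{16}\,96R-5R^4\Big)=\lambda R^4,
\]
which contradicts the choice of $\lambda$. If $R>R_0$, then \eqref{crit} says that $q$ minimizes the strictly convex functional $J-\lambda\vartheta(R_0)^3\ell$. At most one point does so. Hence $\I$ has exactly one nonzero critical point.
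\end{proof}

The next example shows that Theorem~\ref{main}(i), and already \cite[Theorem 2.1]{GL}, are false without the assumption $\dim X_1<\infty$.

\begin{example}\label{infdim}
Let $X=X_1$ be the space of square-summable sequences indexed by $n\ge2$, and let $e=(1/n)_{n\ge2}$, so that $\|e\|^2=\pi^2/6-1<1$. Let $\Psi$ be the indicator function of the closed unit ball centered at $e$, and let $\F(q)=-\frac12\sum_n q_n^2/n$. Then $\I$ is semiconvex, $-\infty<\inf\I<0$, and \eqref{LL} holds with $r=1-\|e\|$. Weak compactness holds at every level by Lemma~\ref{closed}.

A nonzero point $q=e+v$ is critical if and only if $\|v\|=1$ and $q_n/n=\lambda v_n$ for some $\lambda>0$. The last condition reads
\[
(n\lambda-1)v_n=1/n,\quad\text{for all }n\ge2 .
\]
If $\lambda\le1/2$, the index $n=\lfloor1/\lambda\rfloor\ge2$ satisfies $|n\lambda-1|<\lambda\le1/n$, which is incompatible with $|v_n|\le1$. For $\lambda>1/2$, the sum $\sum_nn^{-2}(n\lambda-1)^{-2}$ decreases strictly from $\infty$ to $0$, so it equals $1$ exactly once. Thus there is exactly one nonzero critical point. To obtain an example with $X_2\ne\{0\}$, add to $\Psi$ the term $\|u\|^2$, with $u$ ranging over the unit ball of a second separable Hilbert space.
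\end{example}

\section{Periodic solutions of the Lorentz force equation}\label{S4}

Let $A\in\C^1(\R\times\R^3;\R^3)$ be $T$-periodic in $t$, with
\begin{equation}\label{decay}
\partial_tA\not\equiv0,\qquad \lim_{|x|\to\infty}\big(|\partial_tA(t,x)|+|\nabla A(t,x)|\big)=0\quad\text{uniformly in }t .
\end{equation}
We look for $T$-periodic solutions of
\begin{equation}\label{LFE}
\frac{d}{dt}\frac{\dot q}{\sqrt{1-|\dot q|^2}}=-\partial_tA(t,q)+\dot q\times\big(\nabla\times A(t,q)\big).
\end{equation}
The constant solutions are the \emph{equilibria}, that is, the points $x_0$ with $\partial_tA(\cdot,x_0)\equiv0$. A first non-constant solution was found by minimization in \cite{GL0}.

Let $X$ be the space of $T$-periodic $H^1$ functions with values in $\R^3$, and let $\|\cdot\|_\E=\|\cdot\|_\infty$. The action is $\I=\Psi+\F$, where
\[
\Psi(q)=\int_0^T\Big(1-\sqrt{1-|\dot q|^2}\Big)dt\ \text{ on }\K=\{\|\dot q\|_\infty\le1\},\qquad \F(q)=\int_0^T\dot q\cdot A(t,q)\,dt .
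\]

\begin{theorem}\label{lorentz}
Assume \eqref{decay}. Let $x_0$ be an equilibrium, and let $L(t)$ be the Jacobian matrix of $A(t,\cdot)$ at $x_0$. Suppose that one of the following holds:
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $x_0$ is an isolated equilibrium, and $\max_t|L(t)|<\pi/T$ in the operator norm;
\item the linear system $\frac{d}{dt}(\dot q+Lq)=L^{\mathsf T}\dot q$ has no nonzero $T$-periodic solution.
\end{enumerate}
Then \eqref{LFE} has at least two non-constant $T$-periodic solutions. Moreover, either two such solutions have different actions, or the action minimizers form a set of dimension at least two.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{GL} the potential is of class $\C^2$ with bounded second spatial derivatives, and the isolated equilibrium satisfies $\|\nabla A(\cdot,x_0)\|_\infty<\pi/(2\sqrt3\,T)$. This implies (i), even if the norm is read entrywise, since $3<2\sqrt3$. Case (ii) puts no restriction on the size of $L$. The last assertion of the theorem shows that the multiplicity does not come merely from time translations, which matters when $T$ is not the minimal period of $A$.
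\end{remark}

\begin{proof}[Proof of Theorem~\ref{lorentz}]
We use three known facts, valid for $\C^1$ potentials satisfying \eqref{decay}. First, (H1) and (H2) hold, with $\F\in\C^1$ \cite[Lemma 3.1]{GL}. Second, every Palais--Smale sequence at a nonzero level has a subsequence converging uniformly to a critical point at that level \cite[Lemma 3.2]{GL}. Third, the critical points of $\I$ are the $T$-periodic solutions of \eqref{LFE}; see \cite[Theorem 6]{ABT} and \cite[Theorem 3.2]{GL}.

The first derivatives of $A$ are bounded, and $\F(q)=\int_0^T\dot q\cdot\big(A(t,q(t))-A(0,q(0))\big)dt$. So $\F$ is bounded on $\K$, and $m>-\infty$. The action vanishes on constants. By \eqref{decay} some constant is not a solution, hence not a minimizer, so $m<0$. Conditions (C1) and (C2) now follow from Lemma~\ref{compact}.

After translating and subtracting a constant from $A$, we may assume that $x_0=0$ and $A(\cdot,0)\equiv0$. Then $A(t,x)=L(t)x+o(|x|)$ uniformly in $t$. As $q\to0$ in $X$, we therefore have
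\begin{equation}\label{taylor}
\I(q)\ge\mathcal Q(q)+o(\|q\|^2),\qquad\text{where}\quad \mathcal Q(q)=\int_0^T\Big(\tfrac12|\dot q|^2+\dot q\cdot Lq\Big)dt .
\end{equation}
On a fixed finite-dimensional space of smooth functions, $\Psi(q)=\frac12\|\dot q\|_2^2+O(\|q\|^4)$ near $0$, so \eqref{taylor} holds there with equality.

In case (i), let $X_1$ consist of the constants and $X_2$ of the functions with zero mean. Wirtinger's inequality $\|q\|_2\le\frac{T}{2\pi}\|\dot q\|_2$ shows that $\mathcal Q$ is coercive on $X_2$. Also $\I=0$ on $X_1$, and small spheres of $X_1$ contain no critical point, because the equilibrium is isolated.

In case (ii), $2\mathcal Q$ is represented on $X$ by the identity plus a compact self-adjoint operator. Its kernel consists of the $T$-periodic solutions of the linear system, so it is trivial. Hence $X=X^-\oplus X_2$, where $X^-$ is finite-dimensional, $\mathcal Q$ is negative definite on $X^-$, and $\mathcal Q$ is coercive on $X_2$. Approximating a basis of $X^-$ by smooth functions, we obtain a complement $X_1$ of $X_2$ that consists of smooth functions and on which $\mathcal Q$ is negative definite. Thus $\I<0$ on small spheres of $X_1$. Since $\mathcal Q$ vanishes on constants, $X_2$ contains no nonzero constant, and so $\dim X_1\ge3$.

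In both cases \eqref{LL} holds for small $r$, and $\I$ has a positive infimum on each small sphere of $X_2$. So Theorem~\ref{main}(i) applies with $k\ge3$, and (A3) is excluded. Hence (A1) or (A2) holds. A solution with nonzero action is non-constant, and the theorem follows.
\end{proof}

\end{document}
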